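# Uniqueness of twisted and equivariant differential K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the standard axioms determine twisted differential K-theory up to unique isomorphism. This holds on compact manifolds, on compact $G$-manifolds with finite stabilizers, and on compact presentable orbifolds. We also prove uniqueness of the untwisted equivariant and orbifold theories. In the twisted case the odd part is unique without any integration axiom, although the untwisted analogue is false. The same method constructs the twisted equivariant theory.

## 1. Introduction

Differential K-theory has many constructions, and one wants to know that the axioms force them to agree. The best previous result is due to Bunke and Schick [BS1] and concerns untwisted K-theory of manifolds. The even part is unique up to unique isomorphism. So is the whole theory, if an integration over $S^1$ is included in the axioms. Without integration there are infinitely many non-isomorphic odd parts [BS1, Theorem 6.2].

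Two cases have remained open.

* **Twisted theories.** Axioms were proposed in [KV] and [BS2, §7], and models were constructed in [CMW, BN, GL, P, GS]. Gorokhovsky and Lott list an axiomatic characterization of their groups as a problem [GL, §1]. Park asks for a comparison of his model with that of Bunke and Nikolaus [P, §1].
* **Equivariant and orbifold theories.** Models were constructed in [SV, O, BS3, L]. Uniqueness is raised in [BS3, §1] and recorded as an open question in [L, Remark 3.14].

Theorem A below proves uniqueness in both cases and in their combination. To my knowledge, no uniqueness theorem was previously known with twists or with group actions. Theorem B gives existence in the twisted equivariant case, which is not covered by [BN]. For a homotopy-theoretic approach to existence, see [SS].

The method comes from Upmeier's construction of products [U], and is also present in [BS1]. In even degrees, every ambiguity lies in the odd real cohomology of a universal space, and this vanishes. Odd degrees are then reached through the circle.

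We add two ingredients. First, we prove that twisted equivariant K-theory is rationally even in a suitable sense (Proposition 4.4), although the twist itself is an odd class. Second, automorphisms of the twist force Bott periodicity on the difference of two theories, and this replaces the integration axiom.

## 2. Definitions and results

### Spaces and twists

Manifolds are compact and may have corners. The letter $G$ denotes a compact Lie group. A *$G$-manifold* $M$ is always assumed to have finite stabilizers, and we regard it as the orbifold $[M/G]$. We work over one of two base categories:

* $\mathrm{Man}_G$, consisting of $G$-manifolds and smooth $G$-maps, for a fixed $G$ (possibly finite or trivial);
* $\mathrm{Orb}$, consisting of all orbifolds $[M/G]$ and all smooth maps of stacks.

A *twist* on $X=[M/G]$ is a $U(1)$-gerbe with connection and curving. Its curvature is a closed 3-form $H$. For $B\in\Omega^2(X)$, let $X_B$ denote $X$ with $B$ added to the curving, so that $H$ becomes $H+dB$. We use these standard facts.

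**(G1)** Both smooth and continuous gerbes are classified by $H^3_G(M;\mathbb Z)$. Their automorphisms, up to 2-isomorphism, are line bundles, classified by $H^2_G(M;\mathbb Z)$. Every smooth gerbe admits a connection and curving.

**(G2)** An isomorphism between the gerbes underlying two twists lifts to a connection-preserving one after some $B$ is added to the curving of its source. Two lifts differ by a trivial line bundle with a connection form $\alpha$, and their forms $B$ differ by $\pm d\alpha$.

We allow either *all twists*, or *all twists with torsion class*, or *no twists*. The first two are the *twisted cases*.

Let $\mathcal C$ be the category of spaces with an allowed twist. We suppress the twist from the notation. A morphism $X\to Y$ is a map $f$ together with a connection-preserving isomorphism $\tau_X\cong f^*\tau_Y$, taken up to 2-isomorphism. Define $\mathcal T$ in the same way, using isomorphisms of the underlying gerbes. With no twists, both are the base category.

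The spaces $[0,1]\times X$ and $S^1\times X$ carry the pulled-back twist unless stated otherwise. A *homotopy* is a morphism $[0,1]\times X\to Y$. A *homotopy functor* is a homotopy invariant contravariant functor to abelian groups.

### K-theory and forms

Degrees lie in $\mathbb Z/2$. Twisted K-theory $K^n$ is a homotopy functor on $\mathcal T$ with finitely generated values. It is defined also for compact $G$-spaces with continuous gerbes, and satisfies Mayer–Vietoris and Bott periodicity. It is a module over untwisted K-theory. A line bundle, regarded as an automorphism of the twist, acts by multiplication. See [AS, TXL, FHT].

The inertia orbifold of $X=[M/G]$ is the finite union
$$\Lambda X=\coprod_{(g)}[M^g/Z(g)].$$
The twist induces a flat line bundle $(L,\nabla)$ on $\Lambda X$. Let $\Omega^n_\tau(X)$ be the $L$-valued forms of parity $n$ on $\Lambda X$, with differential $\delta=\nabla+H\wedge$ and cohomology $\mathcal H^n(X)$. For a manifold this is the usual twisted de Rham complex.

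We use coefficients $\mathbb F=\mathbb C$ or $\mathbb F=\mathbb R$. Real forms are those fixed by complex conjugation combined with $g\mapsto g^{-1}$.

As usual, a Chern character is part of the data to be extended. We fix an additive transformation $\mathrm{ch}:K^n\to\mathcal H^n$, natural on $\mathcal C$, that induces an isomorphism
$$K^n(X)\otimes\mathbb F\cong\mathcal H^n(X).$$
See [BN] for manifolds and [TX, Theorem 1.1] for orbifolds.

**Definition 2.1.** An *extension of degree $n$* is a contravariant functor $\hat K^n$ from $\mathcal C$ to abelian groups, with natural homomorphisms
$$I:\hat K^n\to K^n,\qquad R:\hat K^n\to\Omega^n_{\tau,\mathrm{cl}},\qquad a:\Omega_\tau^{n-1}/\operatorname{im}\delta\to\hat K^n,$$
such that $Ra=\delta$, $[R\hat x]=\mathrm{ch}(I\hat x)$, and the sequence
$$K^{n-1}\xrightarrow{\mathrm{ch}}\Omega^{n-1}_\tau/\operatorname{im}\delta\xrightarrow{a}\hat K^n\xrightarrow{I}K^n\to0$$
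is exact. An *isomorphism of extensions* is a natural additive isomorphism commuting with $I$, $R$ and $a$.

An *integration* on a pair $(\hat K^0,\hat K^1)$ consists of natural homomorphisms $\int:\hat K^{n+1}(S^1\times X)\to\hat K^n(X)$ with
$$\textstyle I\int=\int I,\qquad R\int=\int R,\qquad \int a=-a\int,\qquad \int\mathrm{pr}^*=0.$$

A *product*, internal or external, is a natural biadditive pairing that is compatible with $I$ and $R$ and satisfies
$$a(\eta)\cdot\hat y=a(\eta\cdot R\hat y),\qquad \hat x\cdot a(\eta)=(-1)^{|\hat x|}a(R\hat x\cdot\eta).$$

**Theorem A.** Work over $\mathrm{Man}_G$ or $\mathrm{Orb}$, with any of the three classes of twists.

1. Between any two extensions of degree $0$ there is exactly one isomorphism $\Phi^0$.
2. In the twisted cases, between any two extensions of degree $1$ there is exactly one isomorphism $\Phi^1$.
3. Between any two pairs with integration there is exactly one isomorphism $(\Phi^0,\Phi^1)$ that preserves integration.
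4. In the twisted cases over manifolds or over $\mathrm{Orb}$, these isomorphisms preserve any external products on the two theories.
5. With no twists, $\Phi^0$ preserves any internal products. So does the isomorphism in (3), if the products are graded commutative and satisfy $\int(\hat z\cdot\mathrm{pr}^*\hat y)=(\int\hat z)\cdot\hat y$.

**Theorem B.** Suppose that $\mathrm{ch}$ commutes with integration over $S^1$. Then extensions of both degrees exist over $\mathrm{Man}_G$ with all twists.

## 3. Reduction to a splitting problem

Put
$$J^n=\mathcal H^n/\mathrm{ch}(K^n)\cong K^n\otimes\mathbb F/\mathbb Z.$$
In an extension of degree $n$, the map $a$ identifies $J^{n-1}$ with $\ker I\cap\ker R$. Moreover, every pair $(x,\omega)$ with $[\omega]=\mathrm{ch}\,x$ has the form $(I\hat x,R\hat x)$.

Given two extensions $\hat K,\hat K'$ of degree $n$, define their *difference*
$$D^n(X)=\frac{\{(\hat x,\hat x'): I\hat x=I'\hat x',\ R\hat x=R'\hat x'\}}{\{(a\eta,a'\eta):\eta\in\Omega^{n-1}_\tau(X)\}}.$$

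**Lemma 3.1.** There is a natural exact sequence
$$0\to J^{n-1}\to D^n\to K^n\to0.\tag{3.1}$$
Its natural additive sections correspond bijectively to isomorphisms $\hat K\to\hat K'$.

*Proof.* The maps are $[\eta]\mapsto[0,a'\eta]$ and $[\hat x,\hat x']\mapsto I\hat x$. The second is onto by the remark above. An element of its kernel is $[a\eta,a'\eta']=[0,a'(\eta'-\eta)]$ with $\eta'-\eta$ closed. The first map is injective because $\ker a=\ker a'$.

Let $s$ be a section. The class $s(I\hat x)$ has exactly one representative with first entry $\hat x$. Call its second entry $\Phi\hat x$. Then $\Phi$ is natural and additive and commutes with $I,R,a$. It is bijective by the five lemma. Conversely, an isomorphism $\Phi$ gives the section $I\hat x\mapsto[\hat x,\Phi\hat x]$. ∎

We next show that $D^n$ does not depend on the connection on the gerbe.

Let $\mathcal C^+$ have the same objects as $\mathcal C$. A morphism $X\to Y$ is a pair $(B,f)$, where $B\in\Omega^2(X)$ and $f:X_B\to Y$ is in $\mathcal C$. Composition is $(B',g)(B,f)=(B+f^*B',gf)$.

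By (G2), every morphism and every homotopy in $\mathcal T$ lifts to $\mathcal C^+$. Two lifts that differ by $\alpha$ are homotopic, using $t\alpha$ on $[0,1]\times X$. Hence $\mathcal C^+$ and $\mathcal T$ have the same homotopy category.

**Lemma 3.2.** Let $F$ be a contravariant functor from $\mathcal C$ to abelian groups. Suppose that $F$ inverts the inclusions $\{t\}\times X\to[0,1]^k\times X$ for every allowed twist on $[0,1]^k\times X$. Then $F$ extends uniquely to a homotopy functor on $\mathcal T$. Natural transformations between such functors are natural on $\mathcal T$.

*Proof.* For the pulled-back twist on $[0,1]\times X$, the end restrictions $i_0^*$ and $i_1^*$ are both inverse to $\mathrm{pr}^*$, so they agree. This settles the case of no twists.

In the twisted cases, use the ends of $([0,1]\times X)_{tB}$ to define
$$e_B=i_0^*(i_1^*)^{-1}:F(X_B)\to F(X).$$
These maps are natural, and $e_0=\mathrm{id}$. Restricting from $([0,1]^2\times X)_{sB+tB'}$ to the segments $(t,0)$, $(1,t)$ and $(t,t)$ gives $e_Be_{B'}=e_{B+B'}$.

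Thus $(B,f)\mapsto e_Bf^*$ is a functor on $\mathcal C^+$. It is homotopy invariant by the first paragraph, so it descends to $\mathcal T$.

In $\mathcal T$, the morphism $i_0$ is homotopic to the identity map $X\to X_B$ followed by $i_1$. This forces the formula for $e_B$ and proves uniqueness. Natural transformations commute with $e_B$ by its definition. ∎

Forms pull back along $\mathcal C^+$ by the chain maps
$$(B,f)^*\omega=e^B\wedge f^*\omega.\tag{3.2}$$
On cohomology this is homotopy invariant, so it is the extension of $\mathcal H^n$ given by the lemma. In particular $\mathrm{ch}$ is natural on $\mathcal T$.

By the five lemma, $D^n$ satisfies the hypothesis of Lemma 3.2. Therefore **(3.1) is an exact sequence of homotopy functors on $\mathcal T$, and its natural sections on $\mathcal C$ and on $\mathcal T$ are the same.**

## 4. Rational evenness

Call a morphism $u:X\to Y$ in $\mathcal T$ *odd-null* if $u^*=0$ on $K^1\otimes\mathbb Q$, or equivalently on $\mathcal H^1$. Then $u^*=0$ on $J^1$.

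A composite with an odd-null factor is odd-null. A product of odd-null morphisms of orbifolds is odd-null, by the Künneth formula for $\mathcal H^*$. That formula follows from the one for flat coefficients by filtering by form degree.

In the rest of this section we work in $\mathcal T$ over $\mathrm{Man}_G$.

**Lemma 4.1 (gluing).** Let $f:X\to Y$ and $g:X\to Z$ be morphisms. In the torsion case, assume that $g^*$ is onto on $H^2_G(-;\mathbb Q)$. Then there are morphisms $i:Y\to W$ and $j:Z\to W$ such that $if\simeq jg$, and such that every pair $(y,z)\in K^0(Y)\times K^0(Z)$ with $f^*y=g^*z$ has the form $(i^*w,j^*w)$.

*Proof.* Let $W_0$ be the double mapping cylinder. Glue the gerbes along the isomorphisms belonging to $f$ and $g$. By Mayer–Vietoris, $W_0$ has the required properties in the continuous category.

In the torsion case, the hypothesis and Mayer–Vietoris show that $H^3_G(W_0;\mathbb Q)$ injects into $H^3_G(Y;\mathbb Q)\oplus H^3_G(Z;\mathbb Q)$. So the glued gerbe is torsion.

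The space $W_0$ is $G$-homotopy equivalent to a finite $G$-CW complex [Il]. Such a complex is an equivariant retract of an invariant open subset of a representation [Ja]. Inside that subset choose a compact invariant neighbourhood $W$ of the complex with smooth boundary. We obtain $G$-maps $s:W_0\to W$ and $r:W\to W_0$ with $rs\simeq\mathrm{id}$. The stabilizers of $W$ are finite because $W$ maps to $W_0$.

Give $W$ a twist whose gerbe is isomorphic to the pullback along $r$. The homotopy $rs\simeq\mathrm{id}$ makes $s$ a morphism of spaces with gerbes, with $s^*r^*=\mathrm{id}$ on K-theory. Compose the maps from $Y$, $Z$ and $[0,1]\times X$ with $s$. Finally, make them smooth, using equivariant approximation and (G1). ∎

**Remark 4.2.** The extra hypothesis can always be arranged. For finite stabilizers, rational equivariant cohomology is the cohomology of the orbit space. So there is an invariant map $c:X\to\Pi$ to a product of complex projective spaces that is onto on rational $H^2$. Replace $g$ by $(g,c):X\to Z\times\Pi$. Since
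$$K^*(Z\times\Pi)=K^*(Z)\otimes K^0(\Pi),$$
this replacement preserves each of the following properties: $g$ is odd-null; $g^*$ is onto on $K^0$; the target has $K^1=0$.

Let $C\subset G$ be a finite cyclic subgroup, $T\subset G$ a torus commuting with $C$, and $Q\to N$ a principal $T$-bundle over a manifold. We call the $G$-manifold $(G/C\times Q)/T$ *elementary*. Its quotient orbifold is $BC\times N$, where $BC=[\mathrm{pt}/C]$. Any map $N'\to N$ induces a map of elementary $G$-manifolds, by pulling back $Q$. For a twist pulled back from $N$ we have
$$K^*(BC\times N)=R(C)\otimes K^*(N).\tag{4.1}$$

**Lemma 4.3 (detection).** For every $X$ there is a morphism $p:P\to X$ such that $p^*$ is injective on $K^*\otimes\mathbb Q$, and $P$ is a finite disjoint union of elementary $G$-manifolds with trivial twist.

For $G=1$ this is a rational form of Khorami's theorem [Kh]. The complex in Step 3 is closely related to that of [BSS].

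*Proof.* We may test injectivity on $\mathcal H^*$ with complex coefficients.

*Step 1: reduction to elementary manifolds.* Let $q$ be a fibre bundle over an orbifold, with closed oriented fibres. Suppose that its total space has a closed form $\nu$ whose fibre integral is a nonzero constant. Then $q^*$ is injective on the cohomology of any complex $\nabla+H\wedge$ on the base. Indeed, $\omega\mapsto q_*(\omega\wedge\nu)$ is a chain map up to sign, and a multiple of it is a left inverse of $q^*$.

Write $X=[M/G]$. Fix $g$ with $M^g\neq\emptyset$. Let $Z=Z(g)$, with identity component $Z^0$ and maximal torus $T\cong(S^1)^r$. Choose $m>\dim M$ and put
$$Q=M^g\times(S^{2m+1})^r,\qquad N=Q/T.$$
The preceding observation applies to each of the maps
$$N\to[M^g/T]\to[M^g/Z^0]\to[M^g/Z].$$

* For the first, take the product of global angular forms of the $r$ sphere bundles. These forms are closed, since the Euler forms on the base vanish for degree reasons.
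* For the second, take the vertical Euler form. Its integral is $\chi(Z^0/T)>0$.
* The third is a finite covering, and we take $\nu=1$.

Let $C=\langle g\rangle$, and map $(G/C\times Q)/T$ to $M$ by $[kC,x,e]\mapsto kx$. The composite $N\to[M^g/Z]\subset\Lambda X$ factors through the $g$-sector of $\Lambda(BC\times N)$. Taking the disjoint union over the finitely many relevant classes $(g)$ therefore gives a map that is injective on $\mathcal H^*$.

With no twists we are done. Otherwise it remains to trivialize the twist on each $BC\times N$.

*Step 2: reduction to a twist on $N$.* Since $H^1(BC;\mathbb Z)=H^3(BC;\mathbb Z)=0$, we have
$$H^3(BC\times N;\mathbb Z)\cong H^3(N;\mathbb Z)\oplus H^1\bigl(N;H^2(BC;\mathbb Z)\bigr),$$
naturally in $N$. The group $H^2(BC;\mathbb Z)$ is finite, so a finite covering of $N$ kills the second component of the twist. Pullback to this covering is injective on $\mathcal H^*$. We may thus assume that the twist comes from $N$. By (4.1), it suffices to prove the lemma for the manifold $N$.

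*Step 3: manifolds.* Let $\pi:\mathbb P\to N$ be a smooth bundle of infinite-dimensional projective Hilbert spaces representing the gerbe. The separable Hilbert manifold $\mathbb P$ has smooth partitions of unity and satisfies the de Rham theorem [KM].

The tautological lines trivialize the pulled-back gerbe. A connection on this trivialization gives a form $b\in\Omega^2(\mathbb P)$ with $db=\pi^*H$. On each fibre, $b$ represents a nonzero multiple of the first Chern class of the tautological bundle.

Regard $b$ also as a polynomial variable of degree $2$, with $db=H$. The resulting map of $\mathbb Z$-graded complexes
$$\Omega^*(N)[b]\to\Omega^*(\mathbb P)\tag{4.2}$$
is a quasi-isomorphism. To see this over a contractible open set, write $H=dB$. Both sides then have as cohomology the polynomial ring on $b-B$. The general case follows by Mayer–Vietoris induction over a finite good cover.

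Fix $l>\dim N$. The groups $H^l(\mathbb P;\mathbb C)$ and $H^{l+1}(\mathbb P;\mathbb C)$ are finite-dimensional. So there is a smooth map from a compact manifold $N'$ to $\mathbb P$ that is injective on both: take a finite complex carrying the dual homology groups, thicken it, and smooth the map. The gerbe is trivial on $N'$.

Let $\omega=\sum\omega_i$ be a $(d+H)$-closed form on $N$, of fixed parity, that becomes $(d+H)$-exact on $N'$. Then $e^b\omega$ is $d$-closed on $\mathbb P$ and $d$-exact on $N'$. Take $k\in\{l,l+1\}$ of the same parity as $\omega$. The degree $k$ part of $e^b\omega$ is exact on $\mathbb P$. By (4.2) there are forms $\eta_i$ on $N$ with
$$\sum_j\frac{b^j}{j!}\,\omega_{k-2j}=d\sum_j\frac{b^j}{j!}\,\eta_{k-1-2j}\quad\text{in }\Omega^*(N)[b].$$
Comparing coefficients gives
$$\omega_{k-2j}=d\eta_{k-1-2j}+H\wedge\eta_{k-3-2j}\qquad(j\geq0).$$
Since $k>\dim N$, this says that $\omega=(d+H)\sum\eta_i$. Hence $N'\to N$ is injective on $\mathcal H^*$. ∎

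**Proposition 4.4 (evenness).** Every $X$ admits an odd-null morphism $u:X\to W$ such that $u^*:K^0(W)\to K^0(X)$ is onto.

*Proof.* Take $p:P\to X$ from Lemma 4.3. Consider a piece $(G/C\times Q)/T$ of $P$, whose base $N$ we may assume connected. Classify $Q$, together with finitely many vector bundles generating $K^0(N)$, by a map $N\to N''$ to a product of complex Grassmannians. This gives a map to an elementary $G$-manifold over $N''$.

By (4.1), these maps together form a morphism $g:P\to Z$ such that $K^1(Z)=0$ and $g^*$ is onto on $K^0$. In the torsion case, modify $g$ as in Remark 4.2.

Lemma 4.1 gives $u:X\to W$ and $j:Z\to W$ with $up\simeq jg$. For every $x\in K^0(X)$, the class $p^*x$ lies in the image of $g^*$. Hence $x$ lies in the image of $u^*$. On $K^1$ we have $p^*u^*=g^*j^*=0$. Since $p^*$ is rationally injective, $u$ is odd-null. ∎

## 5. Even degree

**Proposition 5.1.** Every exact sequence $0\to J^1\to D\to K^0\to0$ of homotopy functors on $\mathcal T$ has exactly one natural section, and this section is additive.

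*Proof.* A *presentation* of $x\in K^0(X)$ is a pair $(u,y)$, where $u:X\to Y$ is odd-null and $u^*y=x$. Presentations exist by Proposition 4.4. Choose a lift $\tilde y\in D(Y)$ of $y$, and put
$$s(u,y)=u^*\tilde y.$$
This does not depend on the lift, since $u^*$ kills $J^1$. Hence, for any $v:Y\to W$ and $w\in K^0(W)$,
$$s(u,v^*w)=s(vu,w).\tag{5.1}$$

We claim that any two presentations $(u_1,y_1)$ and $(u_2,y_2)$ of $x$, with targets $Y_1$ and $Y_2$, give the same value.

*Over $\mathrm{Man}_G$.* In the torsion case, first modify $u_2$ as in Remark 4.2. By (5.1) this does not change its value. Lemma 4.1 gives $i,j,w$ with $iu_1\simeq ju_2$, $i^*w=y_1$ and $j^*w=y_2$. Therefore
$$s(u_1,y_1)=s(iu_1,w)=s(ju_2,w)=s(u_2,y_2).$$

*Over $\mathrm{Orb}$.* Put $Y_0=X$ and $u_0=\mathrm{id}$, and write $Y_i=[M_i/G_i]$ for $i=0,1,2$. Apply Proposition 4.4 to the $G_i$-manifold $M_i$ with no twist, and let $E_i$ be the resulting target orbifold. Composing with $u_i$ gives an odd-null map $e_i$ from the untwisted $X$ to $E_i$. Consider
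$$v_1=(e_0,u_1,e_2):X\to E_0\times Y_1\times E_2,$$
$$v_2=(e_0,e_1,u_2):X\to E_0\times E_1\times Y_2.$$
Each is a diagonal followed by a product of odd-null morphisms, so each is odd-null. By (5.1), $s(v_i,\mathrm{pr}^*y_i)=s(u_i,y_i)$.

Let $\Gamma=G_0\times G_1\times G_2$. The maps $u_1,u_2$ determine a $G_0$-equivariant principal $G_1\times G_2$-bundle $M\to M_0$ and a $\Gamma$-map $M\to M_0\times M_1\times M_2$. We have $X=[M/\Gamma]$. Thus $v_1$ and $v_2$ are morphisms over $\mathrm{Man}_\Gamma$ with the same source, and the previous case proves the claim.

Write $s(x)$ for the common value. The section $s$ is natural because $(uf,y)$ presents $f^*x$. It is additive because Proposition 4.4 presents all classes on $X$ with a single $u$. Finally, any natural section $s'$ satisfies $s'(x)=u^*s'(y)=s(u,y)$. ∎

Together with Section 3, this proves Theorem A(1). Applying the proposition to $J^1\oplus K^0$ also shows:
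$$\text{every natural transformation }K^0\to J^1\text{ is zero.}\tag{5.2}$$

## 6. Odd degree, integration and products

For a functor $F$, put
$$\ell F(X)=\ker\bigl(F(S^1\times X)\to F(\{1\}\times X)\bigr).$$
There is a natural decomposition $F(S^1\times X)=\mathrm{pr}^*F(X)\oplus\ell F(X)$, so $\ell$ is exact. Suspension gives $\ell K^n\cong K^{n-1}$. Tensoring with $\mathbb F/\mathbb Z$ gives $\ell J^n\cong J^{n-1}$.

**Proof of A(2).** Let $\mathcal L$ be a line bundle of degree one on $S^1\times S^1$. As an automorphism of the gerbe, it defines an automorphism $\lambda$ of the object $S^1\times S^1\times X$ of $\mathcal T$, natural in $X$. For any homotopy functor $F$ on $\mathcal T$, define
$$\beta_F:F(X)\xrightarrow{\ \lambda^*\mathrm{pr}^*\ }F(S^1\times S^1\times X)\longrightarrow\ell^2F(X),$$
where the last map is the projection onto the summand. This is natural in $X$ and in $F$.

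For $F=K^n$, the map $\beta_F$ is multiplication by the Bott class $[\mathcal L]-1$, so it is an isomorphism. The same then holds for $J^n=K^n\otimes\mathbb F/\mathbb Z$. By (3.1) and the five lemma, it holds for $D^1$.

Now $\ell D^1$ is an extension of $K^0$ by $J^1$. Proposition 5.1 gives an additive section $\sigma:\ell K^1\to\ell D^1$. Then
$$\beta_{D^1}^{-1}\circ\ell\sigma\circ\beta_{K^1}:K^1\to D^1$$
is a natural additive section of (3.1).

Two such sections differ by an additive transformation $c:K^1\to J^0$. By (5.2), $\ell c=0$. Hence $\beta_{J^0}\circ c=\ell^2c\circ\beta_{K^1}=0$, and so $c=0$. ∎

**Proof of A(3).** The two integrations induce a map $\int:D^{n+1}(S^1\times X)\to D^n(X)$. It vanishes on the image of $\mathrm{pr}^*$. By the five lemma it restricts to an isomorphism
$$\ell D^{n+1}\cong D^n.$$
Thus sections $s^0,s^1$ define an isomorphism preserving integration exactly when $s^n$ corresponds to $\ell s^{n+1}$ for both values of $n$.

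Let $s^0$ be the unique section of $D^0$. The condition for $n=1$ defines $s^1$ uniquely. The condition for $n=0$ then holds because $D^0$ has only one section. ∎

**Proof of A(4) and A(5).** The defect
$$\Phi(\hat x\cdot\hat y)-\Phi\hat x\cdot\Phi\hat y$$
is killed by $I'$ and $R'$. It vanishes if $\hat x$ or $\hat y$ is in the image of $a$. It is therefore a natural biadditive pairing $c$ of $K^m$ and $K^n$ with values in $J^{m+n-1}$.

For (4), we show that every natural biadditive pairing
$$c:K^m(X)\times K^n(Y)\to J^{m+n-1}(X\times Y)$$
vanishes. By Lemma 3.2, it is natural on $\mathcal T$ in each variable. In bidegree $(0,0)$, present the two arguments using odd-null morphisms $u$ and $v$. The value of $c$ lies in the image of $(u\times v)^*$ on $J^1$, which is zero.

Suppose the assertion holds in bidegree $(0,n)$, and let $c$ have bidegree $(1,n)$. Applying $\ell$ in the first variable gives a pairing of bidegree $(0,n)$, which vanishes. Since $c(-,y)$ commutes with the isomorphisms $\beta$, we get $c=0$ as in the proof of A(2). The same argument in the second variable covers the remaining bidegrees.

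For (5), present two even classes on $X$ with a single odd-null $u$. This shows that $c=0$ in bidegree $(0,0)$. Under the additional hypotheses we have
$$\textstyle c(\int z,y)=\pm\int c(z,\mathrm{pr}^*y),\qquad c(x,y)=\pm c(y,x).$$
Every odd class is the integral of an even one, so $c=0$ in all bidegrees. ∎

## 7. Existence

We prove Theorem B. We work in $\mathcal C^+$, where forms pull back by (3.2). Put
$$\Theta(X)=\Omega^1_\tau(X)\big/\{\text{closed forms with class in }\mathrm{ch}\,K^1(X)\}.$$

**A torsor for each presentation.** Let $(u:X\to Y,\ y)$ be a presentation of $x\in K^0(X)$, with $u$ in $\mathcal C^+$. Let $S(u,y)$ be the set of pairs $(\omega,\eta)$, where $\omega$ is a closed form representing $\mathrm{ch}\,y$ and $\eta\in\Theta(X)$, modulo
$$(\omega+\delta\xi,\eta)\sim(\omega,\eta+u^*\xi),\qquad \xi\in\Omega^1_\tau(Y).\tag{7.1}$$
If $\xi$ is closed, then $u^*\xi$ is exact because $u$ is odd-null. Hence $S(u,y)$ is a $\Theta(X)$-torsor.

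**The presentations form a filtered category.** Define an arrow $(u,y)\to(u',y')$ to be a homotopy class of morphisms $v:Y\to Y'$ with $vu\simeq u'$ and $v^*y'=y$. By Lemma 4.1, any two presentations map to a third.

Given parallel arrows $v_0,v_1$, apply that lemma to $(v_0,v_1):Y\sqcup Y\to Y'$ and the fold map $Y\sqcup Y\to Y$. This gives an arrow $i$ out of $(u',y')$ with $iv_0\simeq iv_1$.

**Transition maps.** For an arrow $v$, choose a homotopy $h$ from $vu$ to $u'$. Define
$$S(u',y')\to S(u,y),\qquad(\omega,\eta)\mapsto\Bigl(v^*\omega,\ \eta+\int_{[0,1]}h^*\omega\Bigr).\tag{7.2}$$
This respects (7.1), by Stokes' formula $h_1^*-h_0^*=\delta\int h^*+\int h^*\delta$.

It is independent of $h$. Two choices, made stationary near their ends, glue to a morphism $k:S^1\times X\to Y'$. The difference of the two integrals represents $\pm\mathrm{ch}(\int_{S^1}k^*y')$, which is zero in $\Theta(X)$.

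It depends only on the homotopy class of $v$. For a homotopy $k$ from $v_0$ to $v_1$, apply (7.1) with $\xi=\int_{[0,1]}k^*\omega$. Finally, concatenating homotopies shows that (7.2) respects composition.

The maps (7.2) are maps of torsors, hence bijections. Since the category is filtered, the limit $S_x=\lim S(u,y)$ projects bijectively to each $S(u,y)$.

**The even theory.** Define
$$\hat K^0(X)=\coprod_{x\in K^0(X)}S_x,$$
and let $I$ send $S_x$ to $x$. The remaining structure is given by
$$R(\omega,\eta)=u^*\omega+\delta\eta,\qquad a(\eta)=(0,\eta)\in S(u,0),$$
$$f^*(\omega,\eta)=(\omega,f^*\eta)\in S(uf,y),$$
and by componentwise addition $S(u,y_1)\times S(u,y_2)\to S(u,y_1+y_2)$.

All these formulas commute with (7.2). By Lemma 4.1, any two choices of the data involved map to a common third, so the formulas are well defined.

Proposition 4.4 presents all of $K^0(X)$ with a single $u$. In terms of this $u$, the group axioms, naturality, $Ra=\delta$ and $[R]=\mathrm{ch}\,I$ are read off from the formulas. The sequence in Definition 2.1 is exact because each $S_x$ is a $\Theta(X)$-torsor.

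**The odd theory.** The map $\int:\ell\Omega^{n+1}_\tau\to\Omega^n_\tau$ is onto and anticommutes with $\delta$. Put
$$\hat K^1=\ell\hat K^0\Big/a\Bigl(\ker\bigl(\textstyle\int:\ell\Omega^1_\tau\to\Omega^0_\tau\bigr)\Bigr).$$
Its structure maps are $I^1=\int I$, $R^1=\int R$, and $a^1(\int\eta)=-a(\eta)$ for $\eta\in\ell\Omega^1_\tau$. They are well defined and satisfy $R^1a^1=\delta$ and $[R^1]=\mathrm{ch}\,I^1$.

Apply the exact functor $\ell$ to the exact sequence for $\hat K^0$, and divide by $\ker\int$. The result is the required exact sequence for $\hat K^1$. ∎

## 8. Consequences and scope

**The Chern character causes no further ambiguity.** Two natural Chern characters that agree for trivial twists agree for all twists. Indeed, both are natural on $\mathcal T$ by Lemma 3.2, and the map $p^*$ of Lemma 4.3 is injective on $\mathcal H^*$.

**Comparison of models.** Once coefficients and signs are matched, every twisted model satisfying Definition 2.1 on compact manifolds is uniquely isomorphic to that of [BN]. The torsion case of Theorem A gives the comparison of groups requested in [P]. Likewise, every untwisted equivariant or orbifold model satisfying Definition 2.1 in degree $0$ is uniquely isomorphic to that of [BS3]. This isomorphism preserves products whenever the model has them.

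**Exotic odd theories cannot be twisted.** By Theorem A(2), at most one isomorphism class among the infinitely many odd extensions of [BS1, Theorem 6.2] extends to a twisted theory. This holds even if only torsion twists are allowed.

We have not treated graded twists, actions with infinite stabilizers, or push-forwards along general submersions.
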